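\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Euclidean 4-simplices and moves $3\to 3$:
a short proof of Korepanov's invariance theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ol{\overline}
\def\pa#1#2{\frac{\partial#1}{\partial#2}}

\newtheorem{theorem}{Theorem}

\begin{document}
\maketitle

\begin{abstract}
Korepanov associated with a triangulated four-dimensional manifold a
differential form made of Euclidean lengths, areas, volumes and deficit
angles, and proved its invariance under Pachner moves $3\to 3$. We give a
shorter proof. The invariant is the quotient of a volume form by a power of
the two-form $\sum dS\wedge d\omega$, and a move is a linear substitution in
one variable that preserves both forms.
\end{abstract}

\section{Introduction}

The aim of this note is a short proof of the main theorem of Korepanov's
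paper~\cite{I}. In that paper, the vertices of the universal cover of a
triangulated four-dimensional manifold are placed in~$\mathbb R^4$. The edges
thus acquire lengths for which the deficit angles~$\omega$ at all triangles
vanish. One then varies the squared lengths~$L$ freely and selects a maximal
nonzero minor of the matrix $(\partial\omega/\partial L)$. This minor, the
areas, the volumes, and the differentials of the lengths and areas left out
of the minor are assembled into a differential form, formula~(\ref{inv})
below. The theorem says that this form is independent of the selected minor
and is preserved by moves $3\to 3$.

The proof in~\cite{I} has four stages. A local relation between the deficit
angles at two opposite triangles is found by a chain of implicit
differentiations. Two symmetry properties of Jacobian matrices are derived
from the Schl\"afli identity. A suitably chosen minor is followed through the
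move. Finally, minors are compared by exchanging rows and columns one at a
time. Later papers shortened two of these stages. Korepanov pointed out
in~\cite[Section~6.1]{III} that the last one belongs to the general theory of
torsions. Baratin and Freidel~\cite{BF3,BF4} obtained the local relation by
differentiating the Gram determinant of a degenerate simplex, and a related
method based on the Cayley--Menger determinant was developed in~\cite{DKS,BD}.

Our proof rests on two observations. First, it is much easier to compare
{\em adjacent\/} triangles than opposite ones. One differentiation of the law
of cosines is enough, with no determinant, and it gives the local relation
for all twenty triangles involved in a move. Second, this relation says that
the move changes the two-form $\sum dS\wedge d\omega$ by a product of two
linear forms. Setting one of the factors to zero defines a change of
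variables, which turns out to preserve a weighted volume form as well. The
invariant is the quotient of the volume form by a power of the two-form, so
no minor has to be followed through the move or compared with another one.

The local formula is proved in Section~\ref{sec local}.
Section~\ref{sec global} recalls the global definitions of~\cite{I}. The
two-form appears in Section~\ref{sec form}; there we use the Schl\"afli
identity, the only result that we quote without proof. The theorem is stated
and proved in Section~\ref{sec invariant}. Section~\ref{sec discussion}
contains some remarks and further credits.

\section{The local formula}
\label{sec local}

We write $L$ for squared lengths, $S$ for areas and $V$ for oriented
four-dimensional volumes. A {\em face\/} always means a two-dimensional face.
The inner dihedral angles of an oriented 4-simplex are taken with the sign of
its volume.

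Let $ABCDE$ be a nondegenerate oriented simplex in~$\mathbb R^4$. Project the
vectors $\overrightarrow{AD}$ and $\overrightarrow{AE}$ onto the plane
orthogonal to $ABC$, oriented so that $\overrightarrow{AB}$,
$\overrightarrow{AC}$, followed by a positive basis of this plane, form a
positive basis of~$\mathbb R^4$. Let $h_D$ and $h_E$ be the lengths of the
projections. The dihedral angle~$\vartheta$ at $ABC$ is the angle of rotation
from the first projection to the second, and
$$
24\,V=2S_{ABC}\,h_Dh_E\sin\vartheta,\qquad
L_{DE}=c+h_D^2+h_E^2-2h_Dh_E\cos\vartheta,
$$
where $c$ is the squared distance between the feet of the perpendiculars from
$D$ and $E$ to the plane $ABC$. The numbers $c$, $h_D$, $h_E$ are determined
by the nine lengths other than~$DE$. Hence
\be
\pa{\vartheta}{L_{DE}}=\frac{S_{ABC}}{24\,V}.
\label{cosine}
\ee

Suppose that a face $i=ABC$ is surrounded by consistently oriented simplices
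$ABCP_1P_2,\ldots,ABCP_mP_1$. Its {\em deficit angle\/}~$\omega_i$ is minus
the sum of their dihedral angles at~$i$, modulo~$2\pi$. It is a function of
the squared lengths: each angle is computed in its own simplex, with the sign
held fixed. If the lengths and signs come from points of~$\mathbb R^4$, then
$\omega_i=0$, because the successive rotations bring the direction of the
projection of $\overrightarrow{AP_1}$ back to itself. All derivatives of
deficit angles are taken at such a configuration.

Now take six points $A,\ldots,F$ in $\mathbb R^4$, no five of them in a
hyperplane. Let $\partial\Delta$ be the boundary of the abstract 5-simplex
with these vertices, with its six 4-simplices oriented consistently. Denote
by $v_X$ the oriented volume of the 4-simplex that omits the vertex~$X$. Each
face~$i$ lies in three 4-simplices, and the product of their volumes is
$$
W_i=\prod_{X\notin i}v_X.
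$$

\begin{theorem}
\label{th local}
The linear form in the fifteen differentials $dL$
\be
\gamma=\frac{W_i}{S_i}\,d\omega_i
\label{local}
\ee
is the same for all twenty faces $i$ of $\partial\Delta$.
\end{theorem}

{\it Proof}. Choose an edge, say $DE$. The other fourteen edges are those of
the simplices $ABCFD$ and $ABCFE$. After any small change of these fourteen
lengths, the two simplices can still be placed in~$\mathbb R^4$ near their
original positions, sharing the tetrahedron $ABCF$. This makes $L_{DE}$ a
smooth function of the other squared lengths, and all $\omega_i$ vanish on
its graph. So all twenty forms vanish on one hyperplane transversal to the
$L_{DE}$ axis, and each is determined by its coefficient of~$dL_{DE}$.

Of the three simplices around $i=ABC$, only $ABCDE$ contains the edge~$DE$.
By~(\ref{cosine}), the coefficient in question is
$$
-\frac{v_Dv_Ev_F}{S_{ABC}}\cdot\frac{S_{ABC}}{24\,v_F}=-\frac{v_Dv_E}{24}.
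$$
The same value is obtained for each of the four faces of the tetrahedron
$ABCF$. Since the edge was arbitrary, any two faces differing in one vertex
give the same form. Any face can be turned into any other by replacing one
vertex at a time, and the theorem follows.

\section{The global case: lengths, areas and deficit angles}
\label{sec global}

Let $K$ be a triangulation of a closed oriented four-dimensional
manifold~$M$, and let $\varphi$ be a homomorphism from $\pi_1(M)$ to the
group of orientation-preserving motions of~$\mathbb R^4$. Fix a map~$f$ from
the vertices of the universal cover to~$\mathbb R^4$ such that
$f(gA)=\varphi(g)f(A)$ for all $g\in\pi_1(M)$ and all vertices~$A$, and such
that every 4-simplex has nonzero volume. Lengths, areas, oriented volumes and
signed dihedral angles then descend to~$K$, and all deficit angles are zero.
The letters $a,b$ will denote edges, and $i$ will denote faces.

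Let $U$ be the vector space with one coordinate $dS_i$ for each face and one
coordinate $dL_a$ for each edge.

{\bf Remark.} As in~\cite{I}, these coordinates are {\em independent}. The
area variations $dS_i$ are not required to come from the length
variations~$dL_a$.

There are two families of linear forms on~$U$. The first is
$$
d\omega_i=\sum_a\pa{\omega_i}{L_a}\,dL_a.
$$
The second comes from the {\em deficit angles around edges},
$\Omega_a=\sum_i(\partial S_i/\partial L_a)\,\omega_i$, which are varied
in~\cite{I} by means of the areas. Given the $dS_i$, one finds in each
4-simplex~$\sigma$ separately the variations $\delta_\sigma L_b$ of its ten
squared lengths that produce them:
\be
dS_i=\sum_{b\subset\sigma}\pa{S_i}{L_b}\,\delta_\sigma L_b,
\qquad i\subset\sigma.
\label{areas}
\ee
These determine the variations of the dihedral angles $\vartheta_i^\sigma$
of~$\sigma$. The coefficients $\partial S_i/\partial L_a$ are not varied,
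since they multiply the vanishing~$\omega_i$. Thus, by definition,
\be
d\Omega_a=-\sum_{\sigma\supset a}\;\sum_{b\subset\sigma}
\left(\sum_{i\subset\sigma}\pa{S_i}{L_a}\,\pa{\vartheta_i^\sigma}{L_b}\right)
\delta_\sigma L_b.
\label{dOmega}
\ee
The invariant will be a form of top degree on the subspace
$$
N=\{\,d\Omega_a=0\ \hbox{for all }a,\quad d\omega_i=0\ \hbox{for all }i\,\}
\subset U,
$$
which is the direct sum of a space of area variations and a space of length
variations.

\section{The two-form relating the differentials}
\label{sec form}

The {\em Schl\"afli identity\/}~\cite{milnor} states that
$\sum_i S_i\,d\vartheta_i=0$ for every deformation of a nondegenerate
Euclidean 4-simplex, the sum being over its ten faces. It gives the conjugacy
property found in~\cite{I} in one step.

\begin{theorem}
\label{th conj}
For every edge $a$,
\be
d\Omega_a=\sum_i\pa{\omega_i}{L_a}\,dS_i.
\label{conj}
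\ee
\end{theorem}

{\it Proof}. Differentiate the identity
$\sum_i S_i\,\partial\vartheta_i^\sigma/\partial L_b=0$ with respect
to~$L_a$. We find that the bracket in~(\ref{dOmega}) equals
$-\sum_i S_i\,\partial^2\vartheta_i^\sigma/\partial L_a\partial L_b$, so it
is symmetric in $a$ and~$b$. Interchange $a$ and $b$ inside the bracket and
sum over~$b$ using~(\ref{areas}). The result is
$-\sum_\sigma\sum_i(\partial\vartheta_i^\sigma/\partial L_a)\,dS_i$, which is
the right-hand side of~(\ref{conj}).

\medskip

It is assumed in~\cite{I} that the system~(\ref{areas}) has a unique solution
in every 4-simplex. Where this fails, we take~(\ref{conj}) as the definition
of~$d\Omega_a$; nothing below depends on the assumption.

We now introduce a two-form and a volume form on~$U$:
\be
\Phi=\sum_i dS_i\wedge d\omega_i,\qquad
\mu=\frac{\prod S}{\prod V}\;\bigwedge_i dS_i\wedge\bigwedge_a dL_a.
\label{forms}
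\ee
Here and below, $\prod S$ runs over all faces and $\prod V$ over all
4-simplices of~$K$. By~(\ref{conj}), the contraction of $\Phi$ with a vector
$u\in U$ is
$$
\sum_a d\Omega_a(u)\,dL_a-\sum_i d\omega_i(u)\,dS_i.
$$
Hence {\em $N$ is the kernel of~$\Phi$}. Its codimension is~$2r$, where $r$
is the rank of the matrix $(\partial\omega_i/\partial L_a)$.

\section{Invariance under moves $3\to 3$}
\label{sec invariant}

Let a face $ABC$ of $K$ lie in exactly three 4-simplices, $ABCDE$, $ABCEF$
and $ABCFD$. The move $3\to 3$ replaces them with $DEFAB$, $DEFBC$ and
$DEFCA$, which together have the same oriented boundary. The map~$f$ is kept,
and the new simplices, like all others, must have nonzero volumes. Primes
will refer to the new complex. It has the same edges and the same faces,
except that $DEF$ takes the place of~$ABC$.

\begin{theorem}
\label{th move}
There is a linear isomorphism $T\colon U\to U'$ that keeps all the
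coordinates common to $U$ and $U'$ and satisfies $T^*\Phi'=\Phi$ and
$T^*\mu'=\mu$.
\end{theorem}

{\it Proof}. Lifting the three old simplices to the universal cover gives six
points of~$\mathbb R^4$ as in Section~\ref{sec local}. Orient
$\partial\Delta$ so that it consists of the three old simplices and the three
new ones reversed.

The form $\Phi$ is the sum of the contributions
$-\sum_{i\subset\sigma}dS_i\wedge d\vartheta_i^\sigma$ of the individual
4-simplices, and each contribution changes sign with the orientation.
Therefore $\Phi-\Phi'$, regarded as an expression in all the differentials
including both $dS_{ABC}$ and $dS_{DEF}$, is the form
$\sum dS_i\wedge d\omega_i$ of the complex~$\partial\Delta$. By
Theorem~\ref{th local},
\be
\Phi-\Phi'=\rho\wedge\gamma,\qquad\hbox{where}\quad
\rho=\sum_{i\subset\partial\Delta}\frac{S_i\,dS_i}{W_i}.
\label{difference}
\ee
Define $T$ by solving the equation $\rho=0$ for $dS_{DEF}$. Then
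$T^*\Phi'=\Phi$.

Since $W_{ABC}$ is the product of the three old volumes and $-W_{DEF}$ is the
product of the three new ones, the substitution reads
$$
\frac{S_{DEF}\,dS_{DEF}}{V_{DEFAB}\,V_{DEFBC}\,V_{DEFCA}}
=\frac{S_{ABC}\,dS_{ABC}}{V_{ABCDE}\,V_{ABCEF}\,V_{ABCFD}}+\cdots,
$$
where the dots stand for a linear combination of the $dS_i$ of common faces.
It is invertible. The dots drop out of the exterior product in~(\ref{forms}),
so $T^*\mu'=\mu$.

\medskip

We turn to the expression constructed in~\cite{I}. Choose a set $\mathcal D$
of $r$ faces and a set $\mathcal C$ of $r$ edges for which the corresponding
submatrix $\mathcal B$ of $(\partial\omega_i/\partial L_a)$ is nondegenerate.
Let $\ol{\mathcal D}$ and $\ol{\mathcal C}$ be the complementary sets, and
put
\be
I=\frac{\prod S}{\det\mathcal B\cdot\prod V}\;
\bigwedge_{i\in\ol{\mathcal D}}dS_i\wedge
\bigwedge_{a\in\ol{\mathcal C}}dL_a.
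\label{inv}
\ee
The degree of $I$ is $\dim N$. As in~\cite{I}, we restrict $I$ to~$N$ and
consider it up to sign, since no ordering of faces and edges is prescribed.

\begin{theorem}
\label{th quotient}
Let $n$ be a basis of $N$, and let $e=(e_1,\ldots,e_{2r})$ complete it to a
basis of~$U$. Then $\Phi^r(e)\ne0$ and
\be
I(n)=\pm\,r!\;\frac{\mu(e,n)}{\Phi^r(e)},
\label{quotient}
\ee
where $\Phi^r$ is the $r$th exterior power of~$\Phi$.
\end{theorem}

{\it Proof}. The form $\Phi^r/r!$ is the sum of the products
$\bigwedge(dS_i\wedge d\omega_i)$ over all sets of $r$ faces. Multiplication
by $\bigwedge_{\ol{\mathcal D}}dS$ kills every term except the one
for~$\mathcal D$. Moreover,
$\bigwedge_{\mathcal D}d\omega\wedge\bigwedge_{\ol{\mathcal C}}dL
=\pm\det\mathcal B\cdot\bigwedge_a dL_a$. Thus
\be
\frac{\Phi^r}{r!}\wedge\bigwedge_{\ol{\mathcal D}}dS\wedge
\bigwedge_{\ol{\mathcal C}}dL
=\pm\,\frac{\det\mathcal B\cdot\prod V}{\prod S}\;\mu,
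\label{wedge}
\ee
that is, $\Phi^r\wedge I=\pm r!\,\mu$. Evaluate both sides on $(e,n)$. The
form $\Phi^r$ vanishes whenever one of its arguments lies in the kernel~$N$,
so we get $\Phi^r(e)\,I(n)=\pm r!\,\mu(e,n)\ne0$.

\medskip

The main theorem of~\cite{I} follows at once.

\begin{theorem}[Korepanov]
\label{th main}
The form $I$ on $N$, taken up to sign, is the same for all choices of
$\mathcal C$ and~$\mathcal D$. It is invariant under moves $3\to 3$: the
isomorphism $T$ maps $N$ onto~$N'$, and $T^*I'=\pm I$ on~$N$.
\end{theorem}

{\it Proof}. The space $N$, the number $r$ and the right-hand side
of~(\ref{quotient}) are determined by $\Phi$ and~$\mu$. These two forms do
not involve $\mathcal C$ or~$\mathcal D$, and $T$ preserves them.

\section{Discussion}
\label{sec discussion}

In~\cite{I}, the forms before and after a move are compared by choosing
$\mathcal D$ to contain $ABC$ and using the same $dS_i$,
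$i\in\ol{\mathcal D}$, and $dL_a$, $a\in\ol{\mathcal C}$, as coordinates on
both sides. Since $T$ keeps these coordinates, our identification of $N$
with~$N'$ is the same one. We now see that it does not depend on the choice.
The intermediate result of~\cite{I}, that
$\det\mathcal B\cdot\prod V/\prod S$ is unchanged when $DEF$ replaces $ABC$
in~$\mathcal D$, can be read off from~(\ref{wedge}). That identity holds for
arbitrary sets of $r$ faces and $r$ edges, with a sign depending only on
their positions in the orderings, and $T$ preserves both $\mu$ and the
left-hand side.

The proof also applies to triangulations in which some edges or faces on the
boundary of the cluster are identified with each other. One equates the
corresponding differentials in~(\ref{difference}), which does not affect the
coefficients of $dS_{ABC}$ and $dS_{DEF}$ in~$\rho$. We have not considered
the moves $2\leftrightarrow4$ and $1\leftrightarrow5$, for which
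see~\cite{II,III}.

Several ingredients have been used before. Formula~(\ref{cosine}) is the
starting point of~\cite{I}, where the proportionality of the differentials of
deficit angles is also observed. Theorem~\ref{th local} is known in substance
from~\cite{I,II,BF4}, and the resulting factorization of the Hessian of the
Regge action is studied in~\cite{DKS,BD}. The view of a move as adding the
sphere~$\partial\Delta$, and a four-term case of the relation $\rho=0$, occur
in~\cite[Section~5]{II}. The form $\Phi$ is an antisymmetric, linearized
counterpart of the action $\sum s_i\omega_i$ of Baratin and
Freidel~\cite{BF4}, whose state sum carries the same weight
$\prod S/\prod V$. Dividing one form by another is the classical
Gelfand--Leray construction, and anticommuting variables are used to collect
minors in~\cite{K08}. What this note adds is the comparison of adjacent faces
in the proof of Theorem~\ref{th local}, and the reduction of the whole
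invariance theorem to the substitution $\rho=0$ in the pair $(\Phi,\mu)$.

\end{document}
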